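\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{es}[thm]{Example}

\title[A short proof of the Levi-type decomposition]{A short proof of the
Levi-type decomposition of two-step solvable Lie algebras with a complex
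structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fusi and Gentili on the
existence and uniqueness of a $J$-adapted Levi--Malcev decomposition of a
$2$-step solvable Lie algebra with a complex structure $J$. The radical is the
kernel of an explicit homomorphism, and the Levi subalgebra is read off from a
single eigenspace. The same argument gives a weaker spectral condition, which is
necessary and sufficient for the Levi subalgebra to exist, be unique and carry
an abelian complex structure.
\end{abstract}

\maketitle

\section{Introduction}

By the Levi--Malcev theorem, the solvable radical of a real Lie algebra $\g$ has
a semisimple complement, which is unique up to conjugation. A complex structure
$J$ on $\g$ need not preserve either factor, and when $\g$ is solvable the
theorem gives no information. Fusi and Gentili \cite{FG26} found a replacement,
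with $J$-invariant factors, for a large class of $2$-step solvable Lie algebras.
They used it to prove the Fino--Vezzoni conjecture for unimodular $2$-step
solvable Lie algebras. Kwong \cite{Kw26} has since proved that conjecture for
compact quotients of Lie groups, by a method which does not involve the
decomposition.

The purpose of this paper is to give a direct proof of the decomposition itself.

We use the terminology of \cite{FG26}. The Lie algebra $\g$ is
\emph{$J$-solvable} if the series
\[
\g^{[0]}(J):=\g\,,\qquad
\g^{[j+1]}(J):=\g^{[j]}(J)'+J\,\g^{[j]}(J)'
\]
reaches $0$, where a prime denotes the commutator ideal. The largest
$J$-invariant, $J$-solvable ideal is denoted by $\Rad(\g,J)$, and $\g$ is
\emph{$J$-semisimple} if this ideal vanishes. A \emph{$J$-adapted Levi
subalgebra} is a $J$-invariant subalgebra $\h$ with $\g=\h\ltimes\Rad(\g,J)$. It
is automatically $J$-semisimple. The first case to consider is that of an
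\emph{abelian} complex structure, meaning that $[JX,JY]=[X,Y]$ for all
$X,Y\in\g$.

\begin{maintheorem}[Fusi--Gentili]\label{mainabelian}
A Lie algebra with an abelian complex structure $J$ has exactly one $J$-adapted
Levi subalgebra. This subalgebra is holomorphically isomorphic to
$\aff(\R)^p\oplus\aff(\C)^q$ for some $p,q\ge0$.
\end{maintheorem}

Now let $\g$ be $2$-step solvable, let $J$ be any complex structure on $\g$, and
put $\g'_J:=\g'\cap J\g'$. Theorem \ref{mainabelian} applies to the quotient
$(\g'+J\g')/\g'_J$. Let $\h_0$ be the resulting Levi subalgebra and $B$ the
Killing form of $\h_0$. Let $s$ be the involution of $\h_0$ which is the
identity on each $\aff(\R)$ and complex conjugation on each $\aff(\C)$. The
\emph{mean curvature vector} of $\g$ is the element $JU\in\h_0$ such that
\begin{equation}\label{defU}
\tr(\ad^{\h_0}_X)=B^{1,1}_s(JU,X)\,,\qquad X\in\h_0\,,
\end{equation}
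where $B^{1,1}_s(X,Y):=\frac12\bigl(B(X,sY)+B(JX,JsY)\bigr)$. Elements of $\h_0$
act on the abelian algebra $\g'_J$ through any of their representatives. The
main result of \cite{FG26}, Theorem 2 there, is the following.

\begin{maintheorem}[Fusi--Gentili]\label{main}
Let $J$ be a complex structure on a $2$-step solvable Lie algebra $\g$, with
mean curvature vector $JU$. If $2\notin\Spec(\ad_{JU}|_{\g'_J})$, then
\[
\g=\h\ltimes\Rad(\g,J)
\]
for exactly one $J$-semisimple subalgebra $\h$.
\end{maintheorem}

To our knowledge, the only proof so far is the original one. It first obtains
Theorem \ref{mainabelian} from a Cartan-type criterion, a classification of the
simple factors, Wedderburn's principal theorem and a Casimir operator. It then
treats Lie algebras acting holomorphically on $\g'_J$, and reaches the general
case after a separate proof that $\g'_J\subseteq\Rad(\g,J)$. Existence and
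uniqueness each require inductions on the dimension.

We prove both theorems at once, with no induction and no reduction to special
cases. The product $xy:=[Jx,y]$ makes $\g'/\g'_J$ a commutative associative
algebra. Let $S$ be its semisimple part, $\pi\colon\g'\to S$ the projection, and
$e\in\g'$ a representative of the unit of $S$. The main point is that, under the
hypothesis of Theorem \ref{main}, the formula
\[
\Phi(X):=\bigl(\pi[X,e],\,\pi[JX,e]\bigr)
\]
defines a holomorphic homomorphism from the whole of $\g$ onto $\aff(S)$. Its
kernel is $\Rad(\g,J)$, and the fixed vectors of $\ad_{Je}$ provide its only
holomorphic splitting. The Killing form enters only at the end, to check that
$2Je$ represents $JU$.

Several ingredients come from earlier work. The link between abelian complex
structures and commutative algebras is developed in \cite{BD04,ABD12}. The
identities of Lemma \ref{product} appear, in other notation, in
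\cite[Section 3]{FS21} and \cite[Lemma 2.4]{FG26}. Wedderburn's theorem is
applied to affine Lie algebras in \cite[Theorem 3.19]{FG26}, and the value of
$JU$ is found in \cite[Lemma 3.13]{FG26}. Choosing a principal idempotent $e$ in
an abelian ideal, and splitting $\g$ by means of $\ad_{Je}$ and of the brackets
$[X,e]$, $[JX,e]$, is a classical technique for $j$-algebras and K\"ahler
algebras, see \cite{PS69,VG67,Dor89}. What we add is that the spectral
hypothesis makes this technique work without a K\"ahler form. The facts we need
from these sources are all proved below.

Theorem \ref{main} is false without its hypothesis, see
\cite[Example 4.1]{FG26}. Our proof shows, however, that $JU$ can be replaced by
any element of $\h_0$, and the condition then becomes sharp in the following
sense.

\begin{maintheorem}\label{mainsharp}
For a $2$-step solvable Lie algebra $\g$ with a complex structure $J$, the
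following are equivalent:
\begin{enumerate}
\item $\Spec(\ad_X|_{\g'_J})\cap\Spec(\ad_X|_{\h_0'})=\emptyset$ for some
$X\in\h_0$;
\item $\g$ has exactly one $J$-adapted Levi subalgebra, and the restriction of
$J$ to it is abelian.
\end{enumerate}
\end{maintheorem}

Since $\ad_{JU}|_{\h_0'}=2\Id$, the hypothesis of Theorem \ref{main} is the case
$X=JU$ of \emph{(1)}. Example \ref{weaker} shows that \emph{(1)} is strictly
weaker.

\medskip

Section \ref{secprel} contains three elementary lemmas. Theorems
\ref{mainabelian} and \ref{main} are proved in Section \ref{seclevi}. Section
\ref{secsharp}, on which they do not depend, contains the proof of Theorem
\ref{mainsharp}.

\medskip

{\bf Notations.}
\begin{itemize}
\item Algebras are real and finite-dimensional, and spectra are taken over $\C$.
Associative algebras need not have a unit. The zero algebra counts as the empty
product of fields, with unit $1=0$.
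\item A complex structure on $\g$ is an endomorphism $J$ with $J^2=-\Id$ and
\begin{equation}\label{integrability}
[JX,JY]-[X,Y]=J\bigl([JX,Y]+[X,JY]\bigr)\,,\qquad X,Y\in\g\,.
\end{equation}
\item A linear map is \emph{holomorphic} if it commutes with the complex
structures. The symbol $\simeq$ stands for a holomorphic isomorphism of Lie
algebras.
\item We shorten $\Rad(\g,J)$ to $\Rad(\g)$, and ``$J$-adapted Levi subalgebra''
to ``Levi subalgebra''.
\end{itemize}

\section{Preliminaries}\label{secprel}

A surjective holomorphic homomorphism maps the series $\g^{[j]}(J)$ onto the
corresponding series of its image. Hence, as for ordinary solvability,
$J$-solvability passes to $J$-invariant subalgebras, quotients and extensions.
In particular $\Rad(\g)$ is well defined and $\g/\Rad(\g)$ is $J$-semisimple.

\subsection{Affine Lie algebras}
Let $A$ be a commutative associative algebra and $N$ the ideal of its nilpotent
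elements. We start with the commutative case of Wedderburn's principal theorem,
which amounts to the Jordan decomposition of a matrix.

\begin{lem}\label{jordan}
There is a subalgebra $S\cong\R^p\times\C^q$ such that $A=S\oplus N$. It
contains every subalgebra $C$ of $A$ with $C\cap N=0$.
\end{lem}
\begin{proof}
Adjoin a unit and let $A$ act faithfully on $\R\oplus A$ by multiplication. The
semisimple and nilpotent parts of $a\in A$ are real polynomials in $a$ without
constant term, so they lie in every subalgebra containing $a$. Let $S$ be the
set of semisimple elements of $A$. It is a subalgebra, because sums and products
of commuting semisimple operators are semisimple. Thus $A=S\oplus N$, and
$C\cap N=0$ implies $C\subseteq S$. Finally, the commutative algebra
$\R\oplus S$ has no non-zero nilpotent elements. It is therefore a product of
fields, and so is its ideal $S$.
\end{proof}

\begin{defn}
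We write $\aff(A)$ for the space $A\oplus A$ with the Lie bracket and the
abelian complex structure
\[
[(a,b),(a',b')]:=(0,ab'-a'b)\,,\qquad J(a,b):=(b,-a)\,.
\]
\end{defn}

\begin{lem}\label{affine}
The ideal $\aff(N)$ is $J$-solvable and the subalgebra $\aff(S)$ is
$J$-semisimple. Consequently, $\aff(S)$ is a Levi subalgebra of $\aff(A)$.
\end{lem}
\begin{proof}
For every subalgebra $C$ we have $\aff(C)'=0\oplus C^2$, hence
$\aff(C)^{[1]}(J)=\aff(C^2)$. As $N$ is nilpotent, $\aff(N)$ is $J$-solvable.
Let $\f k$ be a $J$-invariant ideal of $\aff(S)$. If $(a,b)\in\f k$ and
$c\in S$, then $\f k$ contains $[(a,b),(0,c)]=(0,ac)$ and
$[(c,0),(a,b)]=(0,bc)$. Since $S$ has a unit, $\f k=\aff(I)$ for the ideal
$I:=\{b\in S\mid(0,b)\in\f k\}$. In a product of fields $I^2=I$, so $\f k$ is
$J$-solvable only if $\f k=0$.
\end{proof}

\subsection{The product on the commutator ideal}
From now on $\g$ is a $2$-step solvable Lie algebra with a complex structure
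$J$. We set
\[
V:=\g'_J\,,\qquad xy:=L_xy:=[Jx,y]\,,\quad x,y\in\g'\,.
\]
By a subalgebra of $(\g',\cdot)$ we mean a subspace closed under this product.

\begin{lem}\label{product}
For $X,Y\in\g$ and $x,y,x',y'\in\g'$ we have
\begin{align}
[JX,Y]&\equiv[JY,X]\pmod V\,,\label{sym}\\
[X,xy]&=x[X,y]\,,\label{comm}\\
[Jx+y,Jx'+y']&=J(xx'-x'x)+xy'-x'y\,.\label{bracket}
\end{align}
Moreover $V\g'=0$, $\g'V\subseteq V$, and the algebra $A:=\g'/V$ is commutative
and associative. The map
\begin{equation}\label{quotient}
\g'+J\g'\to\aff(A)\,,\qquad Jx+y\mapsto(x+V,\,y+V)\,,
\end{equation}
is a surjective holomorphic homomorphism with kernel $V$.
\end{lem}
\begin{proof}
By \eqref{integrability}, both $[JX,Y]+[X,JY]$ and its image under $J$ lie in
$\g'$, which gives \eqref{sym}. Since $\g'$ is abelian, \eqref{comm} is the
Jacobi identity, \eqref{bracket} follows from \eqref{integrability}, and
$V\g'=[JV,\g']=0$. By \eqref{sym} we have $xy\equiv yx\pmod V$. Hence
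$\g'V\subseteq V$ and $A$ is commutative. By \eqref{comm} the operators $L_x$
commute, so in $A$ we have $(ab)c=c(ab)=a(cb)=a(bc)$. The map \eqref{quotient}
is well defined because $Jx+y=0$ forces $x,y\in V$. It is a homomorphism by
\eqref{bracket}, and its other properties are clear.
\end{proof}

We decompose $A=\g'/V=S\oplus N$ as in Lemma \ref{jordan} and fix the following
notation:
\begin{itemize}
\item $\pi\colon\g'\to A\to S$ is the composite projection, so that
$\pi(xy)=\pi(x)\pi(y)$;
\item $M\subseteq\g'$ is the preimage of $S\subseteq A$, a subalgebra of
$(\g',\cdot)$ with $M\cap\ker\pi=V$;
\item $e\in M$ is any element with $\pi(e)=1$.
\end{itemize}

\section{Levi--Malcev decomposition}\label{seclevi}

\subsection{Construction of the two factors}
Theorems \ref{mainabelian} and \ref{main} both follow from the next statement.

\begin{thm}\label{core}
If $1\notin\Spec(L_e|_V)$, then $\g$ has exactly one Levi subalgebra $\h$, and
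$\h\simeq\aff(S)$.
\end{thm}
\begin{proof}
Let $T:=L_e-\Id\colon\g'\to\g'$. We will use only the following properties of
$T$, the last of which is the hypothesis:
\begin{equation}\label{T}
T\text{ is a polynomial in }L_u\text{ for some }u\in M\,,\qquad
\pi\circ T=0\,,\qquad TV=V\,.
\end{equation}
By \eqref{comm}, $T$ commutes with $\ad_X|_{\g'}$ for every $X\in\g$.

{\bf Step 1}. \emph{Set $\lambda(X):=\pi[X,e]$. Then
\[
\Phi\colon\g\to\aff(S)\,,\qquad\Phi(X):=\bigl(\lambda(X),\lambda(JX)\bigr)\,,
\]
is a surjective holomorphic homomorphism.}

For every $X\in\g$ we have
\[
\pi[X,V]=\pi[X,TV]=\pi T[X,V]=0\,.
\]
Let $y\in\g'$. Since $ey-ye\in V$, applying \eqref{comm} twice gives
\begin{equation}\label{key}
\pi[X,y]=\pi(e[X,y])=\pi[X,ey]=\pi[X,ye]=\pi(y[X,e])=\lambda(X)\pi(y)\,.
\end{equation}
By \eqref{sym}, $\pi[Je,Y]=\lambda(JY)$ for every $Y\in\g$. The Jacobi identity
and \eqref{key} now yield
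\begin{align*}
\pi[X,Y]=\pi[Je,[X,Y]]&=\pi[X,[Je,Y]]-\pi[Y,[Je,X]]\\
&=\lambda(X)\lambda(JY)-\lambda(Y)\lambda(JX)\,.
\end{align*}
In other words, $[\Phi(X),\Phi(Y)]=(0,\pi[X,Y])$. The map $\Phi$ is holomorphic
by its definition. For $y\in\g'$ we have $\lambda(y)=0$ and
$\lambda(Jy)=\pi(ye)=\pi(y)$, so
\begin{equation}\label{restriction}
\Phi(Jx+y)=(\pi(x),\pi(y))\,,\qquad x,y\in\g'\,.
\end{equation}
Hence $\Phi$ is surjective and $\Phi[X,Y]=(0,\pi[X,Y])=[\Phi(X),\Phi(Y)]$.

{\bf Step 2}. \emph{The kernel $\f r$ of $\Phi$ is $\Rad(\g)$.}

Since $\aff(S)$ is $J$-semisimple, $\Rad(\g)\subseteq\f r$. Conversely,
$\f r'\subseteq\f r\cap\g'=\ker\pi$ by \eqref{restriction}. So the homomorphism
\eqref{quotient}, whose kernel is abelian, maps $\f r'+J\f r'$ into the
$J$-solvable Lie algebra $\aff(N)$. Thus $\f r'+J\f r'$ is $J$-solvable, and so
is $\f r$.

{\bf Step 3}. \emph{Set $\f s:=M\cap\ker T$. Then $\h:=\f s+J\f s$ is a Levi
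subalgebra.}

By \eqref{T}, $TM\subseteq M\cap\ker\pi=V$ and $T$ is bijective on $V$. Hence
$M=\f s\oplus V$, and $\pi$ maps $\f s$ bijectively onto $S$. If $x,y\in\f s$,
then $T(xy)=x\,Ty=0$. So $xy\in\f s$, and $xy-yx\in\f s\cap V=0$. By
\eqref{bracket}, $\h$ is a Lie subalgebra. By \eqref{restriction}, $\Phi$ maps
it isomorphically onto $\aff(S)$. Therefore $\g=\h\ltimes\Rad(\g)$.

{\bf Step 4}. \emph{Every Levi subalgebra $\f k$ equals $\h$.}

The map $\Phi|_{\f k}$ is a holomorphic isomorphism onto $\aff(S)$, and
$\aff(S)'=0\oplus S$. So $\f t:=\f k'$ satisfies $\f k=\f t\oplus J\f t$, and
$\pi$ maps $\f t$ bijectively onto $S$. Also $\f t$ is a subalgebra of
$(\g',\cdot)$, since $[J\f t,\f t]\subseteq\f k'$. Its image in $A$ meets $N$
trivially, hence lies in $S$ by Lemma \ref{jordan}. Thus $M=\f t\oplus V$. As
$V\f t=0$, we get $M\f t\subseteq\f t$, and \eqref{T} gives
$T\f t\subseteq\f t\cap\ker\pi=0$. Hence $\f t\subseteq\f s$. The dimensions
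agree, so $\f t=\f s$ and $\f k=\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainabelian}]
A Lie algebra with an abelian complex structure is $2$-step solvable
\cite{Pet88}. For $v\in V$ we have $L_ev=[Je,v]=-[e,Jv]=0$. So Theorem
\ref{core} applies, and $\aff(S)\simeq\aff(\R)^p\oplus\aff(\C)^q$.
\end{proof}

\subsection{The mean curvature vector}
It remains to match the hypothesis of Theorem \ref{main} with that of Theorem
\ref{core}.

\begin{proof}[Proof of Theorem \ref{main}]
Identify $(\g'+J\g')/V$ with $\aff(A)$ by \eqref{quotient}. By Lemma
\ref{affine}, its unique Levi subalgebra is $\h_0=\aff(S)$. For
$a\in S=\R^p\times\C^q$, let $\bar a$ be its complex conjugate, $m_a$ the
multiplication by $a$ on $S$, and $t(a):=\tr m_a$. On $\h_0=S\oplus S$ the
operator $\ad_{(a,b)}$ is block triangular, with diagonal blocks $0$ and $m_a$.
Hence $B((a,b),(a',b'))=t(aa')$ and
\[
\tr(\ad^{\h_0}_{(a,b)})=t(a)\,,\qquad
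B^{1,1}_s\bigl((a',b'),(a,b)\bigr)=\tfrac12\,t(a'\bar a+b'\bar b)\,.
\]
The form $B^{1,1}_s$ is positive definite and $t(\bar a)=t(a)$, so the unique
solution of \eqref{defU} is $JU=(2,0)$. This is the class of $2Je$. Therefore
$\ad_{JU}|_V=2L_e|_V$, and the hypothesis says that $1\notin\Spec(L_e|_V)$.
Theorem \ref{core} completes the proof.
\end{proof}

\begin{rmk}
In \cite[Section 4]{FG26} the vector $JU$ is computed in $\f o/V$, for a certain
$J$-invariant subalgebra $\f o\supseteq\g'+J\g'$ in which $V$ is an ideal. The
result is the same for every such $\f o$. Indeed, $J$ is abelian on $\f o/V$ by
\eqref{sym}. By Theorem \ref{mainabelian}, the Levi subalgebra of $\f o/V$ is
$\f t\oplus J\f t$, where its commutator ideal $\f t$ is a subalgebra of $A$
without non-zero nilpotent elements. So it lies in $\h_0$ by Lemma \ref{jordan}.
It equals $\h_0$ because $\h_0$, being $J$-semisimple, meets $\Rad(\f o/V)$
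trivially.
\end{rmk}

\section{The spectral condition}\label{secsharp}

We now exploit the freedom in the choice of $T$ left by \eqref{T}.

\begin{proof}[Proof of Theorem \ref{mainsharp}]
An element of $\h_0$ is the class of $Ju+w$ with $u,w\in M$. It acts on $V$ as
$L_u$ and on $\h_0'=0\oplus S$ as $m_{\pi(u)}$. Thus \emph{(1)} means that
$L_u|_V$ and $m_{\pi(u)}$ have disjoint spectra for some $u\in M$.

Assume \emph{(1)}. Let $P$ be the characteristic polynomial of $m_{\pi(u)}$ and
put $T:=P(L_u)$. Then $\pi\circ T=P(m_{\pi(u)})\circ\pi=0$, and $T$ is
invertible on $V$. So \eqref{T} holds, and Steps 1--4 of the proof of Theorem
\ref{core} give \emph{(2)}.

Assume \emph{(2)}. Let $\h$ be the Levi subalgebra, $\pr\colon\g\to\h$ the
projection along $\Rad(\g)$, and $\f s:=\h'$. By Theorem \ref{mainabelian}
applied to $\h$, we have $\h=\f s\oplus J\f s$, and $\f s$ is a subalgebra of
$(\g',\cdot)$ isomorphic to a product of fields. Since
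$\pr(V)\subseteq\f s\cap J\f s=0$, we have $V\subseteq\Rad(\g)$. So $\f s$
embeds in $A$, and $\f s\subseteq M$ by Lemma \ref{jordan}. Moreover, $\pr$
induces a holomorphic homomorphism $\h_0=(M+JM)/V\to\h$. Its kernel is
$J$-solvable, hence zero. Thus $\dim S\le\dim\f s$, and $M=\f s\oplus V$.

The commuting operators $L_u$, $u\in M$, preserve $\f s$ and $V$. Let
$\chi_i\colon M\to\C$ and $\mu_j\colon M\to\C$ be their joint eigenvalues on
$\f s\otimes\C$ and on $V\otimes\C$, respectively. Suppose that \emph{(1)}
fails. Then $M$ is the union of the finitely many subspaces
$\ker(\chi_i-\mu_j)$, so $\chi_i=\mu_j$ for some $i,j$. The $L_u$ are
simultaneously diagonalisable on $\f s\otimes\C\cong S\otimes\C$. Hence some
non-zero linear map $\f s\otimes\C\to V\otimes\C$ commutes with all of them. Its
real or imaginary part is a non-zero linear map $f\colon\f s\to V$ with
$f(xy)=xf(y)$ for $x,y\in\f s$. Since $V\g'=0$,
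\[
(x+f(x))(y+f(y))=xy+f(xy)\,,\qquad x,y\in\f s\,.
\]
So $\f t:=\{x+f(x)\mid x\in\f s\}$ is a commutative subalgebra of $(\g',\cdot)$.
By \eqref{bracket}, $\f t+J\f t$ is a Lie subalgebra, and $\pr$ maps it
isomorphically onto $\h$. It is therefore a Levi subalgebra. It differs from
$\h$ because $f\ne0$ and $\h\cap V=0$, which contradicts \emph{(2)}.
\end{proof}

We close with a Lie algebra covered by Theorem \ref{mainsharp} but not by
Theorem \ref{main}.

\begin{es}\label{weaker}
Let $\g=\aff(\R)^2\ltimes\C$ have the basis $x_1,Jx_1,x_2,Jx_2,v,Jv$ and the
non-zero brackets
\[
[Jx_i,x_i]=x_i\,,\qquad[Jx_i,v]=\tfrac12v\,,\qquad[Jx_i,Jv]=\tfrac12Jv\,,
\qquad i=1,2\,.
\]
The structure $J$ is integrable, since $\aff(\R)^2$ acts on $\C$ by
complex-linear maps. Here $V=\langle v,Jv\rangle$, $S=\R\times\R$ and
$e=x_1+x_2$, so $\ad_{JU}|_V=2\Id$. However, $Jx_1$ has spectrum $\{\frac12\}$
on $V$ and $\{0,1\}$ on $\h_0'$. Hence $\aff(\R)^2$ is the only Levi subalgebra
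of $\g$.
\end{es}

\end{document}
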